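# Upslope Migration of Vegetation Bands Below the Uniform Rainfall Threshold in a Fast-Slow Dryland Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vegetation bands on dry hillslopes live on runoff from a few hours of rain each year. The fast-slow switching model of Gandhi, Bonetti, Iams, Porporato and Silber resolves these storms, but its nonlinear behavior has been known only from simulation. We prove three results that retain its nonlinear infiltration law and seasonal dynamics. First, in every persistent pattern soil moisture is positively correlated with biomass, and transpiration exceeds that of uniform cover by an exactly identified amount. Second, if dispersal is slow and an explicit feedback coefficient is positive, a band survives and climbs forever at rainfall levels where all uniform vegetation dies. The coefficient is positive for the published parameters whenever storms come at least once a year. Third, when the infiltration feedback acts alone and at low biomass, we find the sharp rainfall threshold for colonization and the colonization speed in closed form. A sufficiently strong roughness feedback removes this threshold.

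## 1. Introduction

On gentle dryland slopes, storm water runs off crusted soil and soaks into the vegetation below it. The uphill edge of a band is therefore well watered, and it can advance even when rain alone would not keep plants alive. This transfer takes hours, while the plants respond over months.

Gandhi et al. [1] described both timescales by alternating a fast system for overland flow with a slow system for biomass and soil moisture. Their simulations produce bands that move uphill and hold more water than the bare ground between them. The bands persist down to about 35 mm of rain per year, although uniform vegetation needs 109 mm. Later work simplified the fast system to an explicit kick, found resonance tongues in the linear stability problem [2], and studied random rainfall through Lyapunov exponents [3]. Eigentler and Sherratt [4] analyzed pattern onset in a related impulsive model. In these studies the analysis of patterns is linear, and developed bands are obtained numerically.

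Rigorous constructions of bands are available for two-field models with constant rain, where traveling waves solve ordinary differential equations [5, 6]. There is also a spreading theory for impulsive systems that preserve order [7]. Neither applies to the switching model. Its storms act nonlocally through a hyperbolic system, and it has no comparison principle, because plants both attract and consume water. To our knowledge, no earlier result proves that this model, or its simplifications in [2, 3], sustains a migrating band.

We prove this for a large class of initial data, without averaging over the rainfall cycle. The main difficulty is that sparse vegetation might run ahead of a band and intercept its water. We show that it cannot: vegetation below a certain density spreads too slowly, and vegetation that reaches this density grows into a new leading edge.

Section 2 treats soil moisture, for which only the slow system is needed. Section 3 sets up the switching model on a long hillslope, and Section 4 states the results on bands. Section 5 discusses their scope. The proofs for Section 4 are in the appendices.

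## 2. Soil moisture: an exact budget for persistent vegetation

The field records reviewed in [1] show soil that is wetter on average under vegetation, whereas several models predict the opposite. Here we show that the observed sign follows from the slow system of [1],

$$
s_\tau=-(\sigma+\gamma b)s,\qquad b_\tau=d\,b_{xx}+rb,\qquad r=s(1-b)-\mu. \tag{1}
$$

The soil moisture $s$ and biomass $b$ lie in $[0,1]$. The parameters are positive and $\mu<1$, so $|r|\le1$. The diffusivity $d$ is called $\delta_b$ in [1].

In this section the domain is periodic. Storms may occur at any discrete times and change $s$ in any way that keeps it in $[0,1]$. Write $[\cdot]$ for a spatial mean. Write $\langle\cdot\rangle$ for the limit of space-time means along any sequence of end times tending to infinity for which the means of $s,b,sb,sb^2$ converge.

**Theorem 1.** *Suppose that $b$ is bounded away from zero for $\tau\ge1$. Then the mean rate $P$ at which storms add soil moisture exists along the same sequence, as does $F=d\langle(b_x/b)^2\rangle$, and*

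$$
(\sigma+\gamma)\langle sb\rangle=P-\sigma\mu+\sigma F,\qquad 
\frac{\langle sb\rangle}{\langle b\rangle}-\langle s\rangle\ge F. \tag{2}
$$

*Moreover, the purely spatial contrast $[s(1-b)b]/[b]-[s(1-b)]$ has time average exactly $F$.*

*Proof.* Averaging the equations for $s$, $b$ and $\log b$ gives

$$
P=\sigma\langle s\rangle+\gamma\langle sb\rangle,\qquad 
\langle sb\rangle-\langle sb^2\rangle=\mu\langle b\rangle,\qquad 
F=\mu-\langle s\rangle+\langle sb\rangle .
$$

The first and third relations give the identity in (2). Put $Z=\langle sb\rangle-\langle s\rangle\langle b\rangle$. The last two relations and the Cauchy–Schwarz inequality give

$$
Z=F\langle b\rangle+\langle sb^2\rangle-\langle sb\rangle\langle b\rangle
\ge F\langle b\rangle+\frac{\langle sb\rangle}{\langle s\rangle}Z .
$$

Since $\langle s\rangle-\langle sb\rangle\ge\langle sb(1-b)\rangle=\mu\langle b\rangle>0$, it follows that $Z\ge F\langle b\rangle$. Finally, $(\log[b])_\tau=[s(1-b)b]/[b]-\mu$ has average zero, while $\langle s(1-b)\rangle=\mu-F$. ∎

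Uniform states have $F=0$, and nonuniform states that repeat up to translation have $F>0$. At equal water input, a pattern thus transpires more than uniform cover by exactly $\gamma\sigma F/(\sigma+\gamma)$. Survival at $P<\sigma\mu$ forces a moisture excess of at least $\mu-P/\sigma$. The use of $\log b$ is familiar from the logistic equation in heterogeneous habitats [8].

## 3. The switching model on a long hillslope

### 3.1 The fast system

From now on $x\in\mathbb R$ increases uphill, and identical storms occur at $\tau=T,2T,\dots$. During a storm $b$ is frozen. The surface water $h$ starts from zero and obeys

$$
h_t=p(t)-\iota+\Big(\frac h{\rho(b)}\Big)_x,\qquad s_t=\alpha\iota,\qquad 
\iota(b,s,h)=I(b)g(h)(1-s)^\beta, \tag{3}
$$

$$
I(b)=\frac{b+qf}{b+q},\qquad g(h)=\frac h{1+h},\qquad \rho(b)=1+\eta b .
$$

This is the fast system of [1] with transport exponent $\delta=1$, the case used in most simulations there. We assume $\alpha,q>0$, $0<f<1$, $\eta\ge0$ and $\beta\ge1$. The rain is $p=(R/\alpha)p_0$, where $p_0\ge0$ is bounded, compactly supported and has integral one. Thus $R$ is the storm depth in soil moisture units.

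The slow system resumes from the increasing limit of $s$ as $t\to\infty$. We use mild solutions, with (3) integrated along characteristics. The usual contraction argument gives existence and uniqueness, with $h\ge0$ and $0\le s,b\le1$. In slow time we take $s$ to be left-continuous.

Set

$$
R_c=\sigma\mu T,\qquad s_R=\frac{R}{1-e^{-\sigma T}},\qquad s_c=s_{R_c},
$$

and assume $s_R<1$ and $s_c<1$. A spatially uniform solution has long-term mean moisture at most $R/(\sigma T)$. Hence all uniform vegetation dies when $R<R_c$. This is the threshold of 109 mm/yr in [1].

### 3.2 Bare soil and a thin strip of vegetation

Let $\Psi(s)=\int_0^s(1-v)^{-\beta}dv$. By (3), storm $n$ replaces $s$ with

$$
\mathcal K(s,G_n)=\Psi^{-1}(\Psi(s)+G_n),\qquad G_n(x)=\alpha I(b)\int_0^\infty g(h(x,t))\,dt .
$$

We call $G_n$ the *dose*. The map $\mathcal K$ is nondecreasing and 1-Lipschitz in each argument, since its partial derivatives are $(1-\mathcal K)^\beta/(1-s)^\beta$ and $(1-\mathcal K)^\beta$.

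The function $\mathcal D(v)=\Psi(v)-\Psi(e^{-\sigma T}v)$ increases from $0$ to $\infty$ on $[0,1)$. We put $\mathcal D^{-1}(\infty)=1$. Soil that receives dose $G$ at every storm and loses nothing to plants has the periodic moisture $S_G(\tau)=\mathcal D^{-1}(G)e^{-\sigma\tau}$, $0<\tau\le T$. The mean of $S_G-\mu$ is

$$
\Lambda(G)=\mu\Big(\frac{\mathcal D^{-1}(G)}{s_c}-1\Big). \tag{4}
$$

The seasonal factor $\varphi_G(\tau)=\exp\int_0^\tau(S_G-\mu-\Lambda(G))$ is periodic. Its logarithm is concave on $[0,T]$, so $1\le\varphi_G\le e^T$.

A completely bare slope has periodic moisture $\bar s=s_Re^{-\sigma\tau}$. Let $\bar h(t)$ be its surface water during a storm. Because $s_R<1$, both $\bar h$ and $\bar h'$ decay exponentially. A very thin strip of biomass $b$ should leave the flux $h/\rho$ unchanged, and so receive the dose

$$
\mathcal G(b)=\alpha I(b)\int_0^\infty g(\rho(b)\bar h(t))\,dt,\qquad \mathcal G(0)=\mathcal D(s_R). \tag{5}
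$$

Lemma A.1 makes this precise. The function $\mathcal G$ is smooth and increasing on $[0,1]$, and is continuous in $R$ uniformly in $b$.

### 3.3 The feedback coefficient

Take $R=R_c$, and write $\varphi=\varphi_{\mathcal G(0)}$, with mean $\bar\varphi$. Let $s^a$ be the periodic moisture under the prescribed biomass $a\varphi(\tau)$ and dose $\mathcal G(a)$. Its period map is a smooth contraction, so

$$
s^a(1-a\varphi)=\bar s+a\,k(\tau)+O(a^2) \tag{6}
$$

for a bounded periodic function $k$. Let $\kappa$ be the mean of $k$. It measures whether sparse vegetation gains more from runoff than it loses to competition.

To compute $\kappa$, put $s_+=s_c$, $s_-=e^{-\sigma T}s_c$ and $\omega_\pm=s_\pm(1-s_\pm)^{-\beta}$. Writing $s^a=\bar s(1+a\zeta)+O(a^2)$ gives

$$
\zeta'=-\gamma\varphi,\qquad \omega_+\zeta(0^+)=\omega_-\zeta(T)+\mathcal G'(0),\qquad k=\bar s(\zeta-\varphi).
$$

Using $\int_0^T\bar s\varphi=\mu T\bar\varphi$ and $\int_\tau^T\bar s=(\bar s(\tau)-s_-)/\sigma$, we obtain

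$$
\kappa=\frac{\mu\,\mathcal G'(0)}{\omega_+-\omega_-}
-\bar\varphi\left(\mu+\frac{\gamma(\mu-s_-)}{\sigma}+\frac{\gamma\mu T\omega_-}{\omega_+-\omega_-}\right). \tag{7}
$$

Three elementary bounds simplify this:

$$
\mathcal G'(0)\ge\frac{1-f}{fq}\mathcal D(s_c),\qquad 
\omega_+-\omega_-\le\frac{1+(\beta-1)s_c}{1-s_c}\mathcal D(s_c),\qquad 
\frac{\omega_-}{\omega_+-\omega_-}\le\frac{s_-}{\sigma\mu T}.
$$

The first drops the roughness term in $\mathcal G'(0)$. The second integrates the derivative of $v(1-v)^{-\beta}$ over $[s_-,s_+]$. The third uses $\omega_+/\omega_-\ge s_+/s_-$. Bounding $\bar\varphi$ by $\max\varphi$ then gives

$$
\frac\kappa\mu\ge\frac{1-f}{fq}\,\frac{1-s_c}{1+(\beta-1)s_c}
-\Big(1+\frac\gamma\sigma\Big)\exp\frac{s_c-\mu-\mu\log(s_c/\mu)}{\sigma}. \tag{8}
$$

The right side decreases with $s_c$, and $s_c>\mu$ increases with $T$.

Table 1 of [1] gives $f=0.1$, $q=0.025$, $\beta=4$, $\mu\approx0.1493$, $\sigma\approx0.1106$ and $\gamma/\sigma=13.4$. One year corresponds to $\sigma T\approx2.704$, for which $s_c<0.433$. Then (8) gives $\kappa/\mu>88-45>0$. **For these parameters, $\kappa>0$ for every storm interval up to one year, every storm profile and every $\eta\ge0$.**

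## 4. Analytical results for the fast-slow model

We call initial data *edge data of size* $a>0$ if

$$
b=0\ \text{ and }\ s=s_R\quad\text{for }x>0,\qquad d^{-1/2}\int_{-\sqrt d}^0b\,dx\ge a .
$$

On $x\le0$ they are otherwise arbitrary measurable functions with values in $[0,1]$. A single small patch is allowed.

A solution has a *climbing band of level $\theta$ and speed at least $c\sqrt d$* if there is a nondecreasing function $X(\tau)\ge0$ such that, for all $\tau\ge\tau'>0$,

$$
\begin{aligned}
&\text{(B1)}\quad b(x,\tau)\le C e^{-\lambda(x-X(\tau))/\sqrt d}\quad\text{for all }x;\\
&\text{(B2)}\quad b(x,\tau)\ge\theta\quad\text{for }\max\{0,X(\tau)-w\}\le x\le X(\tau)-C\sqrt d;\\
&\text{(B3)}\quad \liminf_{\tau\to\infty}X(\tau)/\tau\ge c\sqrt d,\qquad X(\tau)-X(\tau')\le C\sqrt d\,(1+\tau-\tau').
\end{aligned}
$$

The positive constants $C,\lambda,w$ must be independent of $d$ and of the solution. As dispersal slows, the leading edge sharpens while the band keeps a definite height and width.

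### 4.1 Bands below the uniform threshold

**Theorem 2.** *Suppose $\kappa>0$. There are $c,\theta>0$ with the following property. For every $a>0$ there are $\Delta,d_0>0$ such that, if $|R-R_c|<\Delta$ and $d<d_0$, every solution with edge data of size $a$ has a climbing band of level $\theta$ and speed at least $c\sqrt d$.*

For $R_c-\Delta<R<R_c$, bare soil is linearly stable and all uniform vegetation dies, yet these bands advance forever. Their level and speed do not tend to zero as $R\to R_c$, so they are finite-amplitude states. By Section 3.3, the theorem covers the biannual and annual storms of [1]. Every other parameter keeps its published value, apart from the biomass diffusivity, which [1] regards as unconstrained.

### 4.2 Influence of the two feedbacks on threshold and speed

Sharp results are possible when a feedback operates at a small biomass scale $b_\circ$. Fix $R>0$ and consider two cases.

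- **(a) Infiltration:** $b_\circ=q$, with $\eta\ge0$ fixed. Set $G_*=\mathcal D(s_R)/f$.
- **(b) Roughness:** $b_\circ=1/\eta$, with $q$ fixed. Set $G_*=\infty$.

The values in [1] are $q=0.025$ and $1/\eta=0.0125$.

**Theorem 3.** *If $\Lambda(G_*)>0$, put $c_*=2\sqrt{\Lambda(G_*)}$.*

1. *Suppose $\Lambda(G_*)>0$ and $0<c<c_*$. There is $\theta>0$ such that, for every $a>0$, all sufficiently small $b_\circ$, and then all sufficiently small $d$, every solution with edge data of size $a$ has a climbing band of level $\theta$ and speed at least $c\sqrt d$.*
2. *In case (a) with $\eta=0$, and in case (b), this speed is sharp. For each $c'>c_*$, these bands satisfy $\limsup X(\tau)/\tau\le c'\sqrt d$ when $d$ is small.*
3. *In case (a) with $\eta=0$, suppose $\Lambda(G_*)\le0$. For every $q>0$ and all sufficiently small $d$, solutions with edge data satisfy $b\le Ce^{-\lambda x/\sqrt d}$ for all time. They never colonize the slope.*

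With infiltration feedback alone, the limiting threshold $R_*$ is therefore determined by

$$
\boxed{\ \mathcal D(s_{R_*})=f\,\mathcal D(s_c)\ } \tag{9}
$$

Above it, the limiting speed in terms of the dimensional diffusivity $D_B$ and mortality $M$ is

$$
2\sqrt{D_BM\left(\frac{\mathcal D^{-1}(\mathcal D(s_R)/f)}{s_c}-1\right)} . \tag{10}
$$

Neither expression depends on storm duration or on the grade of the slope.

For the biannual storms of [1], $s_c\approx0.272$ and $s_{R_*}\approx0.053$, so (9) corresponds to about 21 mm/yr. At 160 mm/yr, (10) gives about 9 m/yr. These are limiting values for a band with unlimited bare ground above it. For comparison, [1] reports collapse at 34 mm/yr and speeds up to 2 m/yr on a periodic 500 m domain, with both feedbacks and finite $q$.

In case (b), $\Lambda(\infty)=\mu(1/s_c-1)$ is positive for every $R>0$. Sufficiently strong roughness thus sustains a climbing band at any positive rainfall.

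### 4.3 Band width

Property (B2) bounds the band width from below. The runoff supply bounds the extent of unbroken cover from above.

**Proposition 4.** *Let $R<R_c$ and*

$$
W>\frac{\alpha}{R_c-R}\int_0^\infty\bar h\,dt .
$$

*There is $\vartheta>0$, independent of $q,\eta,d$, such that for every $b_1>0$ there are $N,L$ with the following property. Take a band from Theorem 2 or 3 with $d$ small, and any time window of $N$ storm periods. Let $X$ be the edge position at the end of the window. Then for some $x_0\in[X-W,X]$, either $b(x_0,\cdot)<b_1$ at the end of the window, or $I(b)\rho(b)$ varies by a factor of at least $1+\vartheta$ across $|x-x_0|\le L\sqrt d$ at one of these storms.*

So a gap or another sharp change in cover recurs within distance about $W$ of the edge. In case (a) with $\eta=0$, take $b_1=q/\vartheta$. Since $b/(b+q)\le I(b)\le1$, both alternatives give a point where $b\le q/\vartheta$, whereas the band level $\theta$ does not depend on $q$.

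## 5. Discussion

Three behaviors reported numerically in [1] now have proofs: the concentration of moisture under vegetation, survival below the uniform threshold, and sustained uphill migration. The analysis also gives the criterion (7), the threshold (9) and the speed (10).

It distinguishes the two feedbacks as well. Enhanced infiltration multiplies the dose by at most $1/f$, which leaves a positive rainfall threshold. Roughness deepens even a weak flow, and so prolongs the time for which infiltration is efficient. Case (b) relies on the long tail of the runoff, and its limit would change if the fast system were stopped at a fixed time.

The results have definite limits. Theorem 1 needs no small parameter, but Theorems 2 and 3 assume periodic storms, $\delta=1$ and small $d$. We have not computed $d_0$ or $\Delta$, so we do not claim that the particular diffusivity used in [1] is covered. We also do not prove convergence to a traveling wave, or decide whether further bands follow the leading one. Those questions, and the selection of band spacing, require an analysis of the trailing edge.

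## Appendix A. Estimates for runoff and soil moisture

Constants $C$ may change from line to line. They are independent of $d$, of the solution, and of $R$ near a fixed value.

Let $s,\tilde s$ be moisture histories at one point, driven by biomasses $b,\tilde b$ and doses $G_n,\tilde G_n$. Between storms,

$$
(\tilde s-s)_\tau=-(\sigma+\gamma\tilde b)(\tilde s-s)+\gamma(b-\tilde b)s .
$$

Together with the properties of $\mathcal K$, this gives

$$
(\tilde s-s)_+(\tau)\le e^{-\sigma(\tau-\tau')}
+\gamma\int_{\tau'}^\tau e^{-\sigma(\tau-v)}(b-\tilde b)_+\,dv
+\sum_{\tau'\le nT<\tau}e^{-\sigma(\tau-nT)}(\tilde G_n-G_n)_+ . \tag{M}
$$

### A.1 Runoff from a nearly bare slope

The next proof adapts the $L^1$ estimate for quasi-monotone relaxation systems [9].

**Lemma A.1.** *For edge data, the flux $J=h/\rho(b)$ during storm $n$ satisfies, at every $x$,*

$$
\int_0^\infty|J(x,t)-\bar h(t)|\,dt+|G_n(x)-\mathcal G(b(x,nT))|\le C\big((-x)_++m\big),
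$$

*where $m=\sup_{\tau\le nT}\int_x^\infty b(x',\tau)\,dx'$.*

*Proof.* Let $\bar s$ also denote the bare-slope moisture during the storm. Set

$$
D_1=\iota(b,s,\rho J)-\iota(b,\bar s,\rho\bar h),\qquad 
D_2=\iota(b,\bar s,\rho\bar h)-\iota(0,\bar s,\bar h).
$$

Then $|D_2|\le(q^{-1}+\eta)b\bar h$, and

$$
(\rho\partial_t-\partial_x)(J-\bar h)=-D_1-D_2-\eta b\bar h',\qquad (s-\bar s)_t=\alpha(D_1+D_2).
$$

Since $\iota$ increases in $h$ and decreases in $s$, we have $(\operatorname{sgn}(s-\bar s)-\operatorname{sgn}(J-\bar h))D_1\le0$. Therefore

$$
(\rho\partial_t-\partial_x)|J-\bar h|+\alpha^{-1}\partial_t|s-\bar s|\le Cb(\bar h+|\bar h'|).
$$

Integrate over the region uphill of $x$ bounded by $t=0$ and by the characteristic that reaches $x$ at time $t_1$. The first term has no flux across that characteristic. Let $t_1\to\infty$ and use Fatou's lemma. If $N_j^-$ and $N_j^+$ denote $\int_x^\infty|s-\bar s|$ just before and after storm $j\le n$, the result is

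$$
\alpha\int_0^\infty|J(x,t)-\bar h|\,dt+N_j^+\le N_j^-+Cm .
$$

The slow system gives $N_{j+1}^-\le e^{-\sigma T}N_j^++\gamma Tm$ for $j<n$, and initially $N_0^+\le(-x)_+$. Summing a geometric series bounds $N_n^-$, and hence the flux error. The dose error is at most $\alpha(1+\eta)$ times the flux error, since $g$ is 1-Lipschitz. ∎

### A.2 Proof of Proposition 4

Choose $R'$ with $R+\alpha W^{-1}\int\bar h\,dt<R'<R_c$. Put $2\nu=\mu-R'/(\sigma T)$ and $\vartheta=\nu(1-e^{-\sigma T})/2$.

Water conservation, Lemma A.1 and (B1) show that each storm in the window adds at most

$$
RW+\alpha\int_0^\infty J(X,t)\,dt\le RW+\alpha\int_0^\infty\bar h\,dt+C\sqrt d\le R'W
$$

to $\int_{X-W}^Xs\,dx$. Thus some $x_0\in[X-W,X]$ gains at most $NR'$ from all $N$ storms.

Let $\tilde s$ start from $s(x_0,\tau_0)$ at the beginning $\tau_0$ of the window and receive the same doses, with no uptake by plants. Then $\tilde s\ge s(x_0,\cdot)$. Its jumps are no larger than those of $s(x_0,\cdot)$, because $\mathcal K(s,G)-s$ is nonincreasing in $s$. Hence $\sigma\int\tilde s\,d\tau\le1+NR'$ over the window.

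Integrating (3) along characteristics shows that, after a time shift, $J(x,\cdot)$ and $J(x_0,\cdot)$ differ in $L^1$ by at most $(R+1)|x-x_0|/\alpha$. Suppose the second alternative of the proposition fails. Since $g$ is concave and both $I$ and $\rho$ are nondecreasing,

$$
G_n(x)\le(1+\vartheta)G_n(x_0)+CL\sqrt d\qquad\text{for }|x-x_0|\le L\sqrt d .
$$

Multiplying a dose by $1+\vartheta$ raises $\mathcal K$ by at most $\vartheta$, because $G\,\partial_G\mathcal K\le\Psi(\mathcal K)(1-\mathcal K)^\beta\le1$. As in (M), for small $d$ we obtain $s\le\tilde s+e^{-\sigma(\tau-\tau_0)}+\nu$ on this interval. There $r$ is bounded above by a function of time whose integral over the window is at most $2/\sigma-\nu NT$.

The Feynman–Kac formula now gives

$$
b(x_0,\tau_0+NT)\le e^{2/\sigma-\nu NT}+e^{NT}\pi_{L,N},
$$

where $\pi_{L,N}$ is the probability that Brownian motion with generator $\partial_y^2$, started at $0$, leaves $(-L,L)$ by time $NT$. Choose $N$, and then $L$, so that the right side is less than $b_1$. ∎

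## Appendix B. Following the leading edge

Put $y=x/\sqrt d$, so that $b_\tau=b_{yy}+rb$. From here on $t$ denotes a slow time. Fix a reference depth $R_0$ at which $\mathcal G$ is evaluated; the actual depth $R$ is close to $R_0$. Call $(y,\tau)$ *$\varepsilon$-accurate* if

$$
|G_n(y')-\mathcal G(b(y',nT))|\le\varepsilon\qquad\text{for all }y'\ge y-1/\varepsilon,\ \ nT\le\tau .
$$

### B.1 Two parabolic tools

*A Harnack inequality.* Since $|r|\le1$, the fundamental solution over time $t$ lies between $e^{-t}H_t$ and $e^tH_t$, where $H_t$ is the heat kernel. Also $H_{1+t}(z+\xi)\ge(1+t)^{-1/2}e^{-\xi^2/(4t)}H_1(z)$. Representing $b$ from time $\tau-1$ gives

$$
b(y+\xi,\tau+t)\ge e^{-2-2t-\xi^2/(4t)}\,b(y,\tau)\qquad(\tau\ge1,\ t>0). \tag{H}
$$

*A contact principle.* Let $\psi\ge0$ be continuous, with bounded support on bounded time intervals. Where it is positive, let it be smooth in $y$ and Lipschitz in $\tau$. Suppose $b>\psi$ on an initial time interval, and fix a tolerance $\varsigma>0$. A later point is a *near contact* if $b\le(1+\varsigma)\psi$ there and $b\ge\psi$ has held everywhere up to that time.

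If $\psi_\tau-\psi_{yy}\le r\psi$ at almost every near contact, then $b>\psi$ persists. Indeed, in a backward neighborhood of a first contact, $b-\psi$ would be a nonnegative supersolution of a linear equation with bounded coefficient. This contradicts the strong maximum principle.

### B.2 Sparse vegetation ahead of the edge

For a level $\theta_1\in(0,1]$ and a speed $c_1\ge0$, define

$$
Y(\tau)=c_1\tau+Q(\tau),\qquad Q(\tau)=\sup\big(\{0\}\cup\{y-c_1t:\ 0<t\le\tau,\ b(y,t)>\theta_1\}\big).
$$

For edge data $b\le e^{2\tau-y}$, so $Y$ is finite. Both $Q$ and $Y$ are nondecreasing. If $y\ge Y(\tau)$, then $b(y,t)\le\theta_1$ for $0<t\le\tau$.

**Lemma B.1.** *Suppose $\lambda>0$ and $\lambda c_1-\lambda^2>\Lambda(\mathcal G(\theta_1))$. For $d$ and $|R-R_0|$ small, solutions with edge data satisfy*

$$
b(y,\tau)\le e^Te^{-\lambda(y-Y(\tau))}, \tag{11}
$$

$$
|G_n(y)-\mathcal G(b(y,nT))|\le C\sqrt d\,\big(1+(Y(nT)-y)_+\big)+o(1), \tag{12}
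$$

$$
Y(\tau)-Y(\tau')\le C_0(1+\tau-\tau')\qquad(\tau\ge\tau'\ge0). \tag{13}
$$

*The term $o(1)$ depends only on $R$ and vanishes as $R\to R_0$.*

*Proof.* Choose $G>\mathcal G(\theta_1)$ with $\Lambda(G)\le\lambda c_1-\lambda^2$. We argue by induction over storms. Suppose (12) holds for all storms before time $\tau^*$.

Consider the region $y>\ell(\tau):=Q(\tau^*)+c_1\tau$, $\tau\le\tau^*$. Here $\ell\ge Y\ge0$. For small $d$ and $|R-R_0|$, every earlier dose at such a point is at most $G$, and $s_R\le\mathcal D^{-1}(G)$. Hence $s\le S_G$ in the region, and $\varphi_G(\tau)e^{-\lambda(y-\ell(\tau))}$ is a supersolution there. It dominates $b$ initially and on the boundary. This proves (11) at time $\tau^*$.

If (11) holds up to time $nT$, the quantity $m$ in Lemma A.1 is at most $\sqrt d\,\big((Y(nT)-y)_++e^T/\lambda\big)$. That lemma and the continuity of (5) in $R$ give (12) for storm $n$, with a constant independent of $n$. This closes the induction.

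Finally, (11) at time $\tau'$ and $r\le1$ give, for $t\ge\tau'$,

$$
b(y,t)\le e^T e^{-\lambda(y-Y(\tau'))+(1+\lambda^2)(t-\tau')}.
$$

This bounds the points where $b>\theta_1$ and proves (13). ∎

### B.3 From local growth to a permanent band

We say that a level $a_1$ *ignites to level $\theta$ with speed $c$* if there are $t_*,\varepsilon>0$, independent of $d$ and the solution, with the following property. Whenever $\tau_0\ge1$, $b(y_0,\tau_0)\ge a_1$ and $(y_0,\tau)$ is $\varepsilon$-accurate,

$$
b(y,\tau)\ge\theta\qquad\text{for }y_0\le y\le y_0+c(\tau-\tau_0-t_*). \tag{14}
$$

**Lemma B.2.** *Let $0<\theta_1<\theta$ and $0<c_1<c$, with $\Lambda(\mathcal G(\theta_1))<c_1^2/4$. Suppose $a_1=\min\{\theta_1,a/20\}$ ignites to level $\theta$ with speed $c$. Then for $d$ and $|R-R_0|$ small, edge data of size $a$ produce a climbing band of level $\theta$ and speed at least $(c-C\sqrt d)\sqrt d$.*

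*Proof.* Apply Lemma B.1 with $\lambda=c_1/2$, take $C_0\ge1$, and set $X=\sqrt d\,Y$. This gives (B1) and the upper bound in (B3). By (12), there is $w>0$ such that $(y,\tau)$ is $\varepsilon$-accurate whenever $Y(\tau)-y\le2w/\sqrt d$.

Call $(y_0,\tau_0)$ a *record* if $\tau_0\ge1$, $b(y_0,\tau_0)\ge a_1$ and $0\le Y(\tau_0)-y_0\le2C_0$. The point $(0,1)$ is a record, by (13) and the bound $b(0,1)\ge e^{-1}H_1(1)a\ge a/20$.

Put $t_d=w/(C_0\sqrt d)$. By (13), the site of a record stays $\varepsilon$-accurate for a time $t_d$. Since $\theta>\theta_1$, (14) yields

$$
Y(\tau_0+t)\ge Y(\tau_0)-2C_0+c(t-t_*)\qquad(t_*\le t\le t_d). \tag{15}
$$

Because $c>c_1$, (13) and (15) give $Q(\tau_0+t_2)>Q(\tau_0+1)$ for a fixed large $t_2$, which is less than $t_d$ for small $d$. The supremum defining $Q(\tau_0+t_2)$ is therefore approached at times in $(\tau_0+1,\tau_0+t_2]$. Any such point within $1$ of the supremum is a record.

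We obtain an infinite sequence of records $(y_j,\tau_j)$, starting at $(0,1)$, with $1<\tau_{j+1}-\tau_j\le t_2$ and $y_{j+1}-y_j\le C_1$. Applying (15) to the first record after any $\tau\ge1$ gives $Y(\tau+t_d)\ge Y(\tau)+ct_d-C$. This proves the lower bound on the speed.

For (B2), take $\max\{0,Y(\tau)-w/\sqrt d\}\le y\le Y(\tau)-C_2$ with $C_2$ large. By (13), there are records with $\tau_j\le\tau-t_*-C_1/c$, and the last of them has $y_j\ge y$. One of these records therefore satisfies $y_l\le y\le y_l+C_1$. The point $(y_l,\tau)$ is $\varepsilon$-accurate, so (14) gives $b(y,\tau)\ge\theta$. ∎

## Appendix C. Proofs of Theorems 2 and 3

### C.1 Growth of sparse vegetation at the uniform threshold

Take $R_0=R_c$, use $\bar s,\varphi,k$ from Section 3.3, and assume $\kappa>0$. The function $u=b/\varphi\le1$ satisfies

$$
u_\tau=u_{yy}+\hat r u,\qquad \hat r=s(1-b)-\bar s,\qquad|\hat r|\le1 .
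$$

Formally, small $u$ obeys $u_\tau=u_{yy}+\kappa u^2$ on average. For that equation every positive solution eventually grows, by the Fujita or hair-trigger effect [10, 11]. To use this mechanism we must control the memory stored in the soil. The first step is an estimate in the spirit of the Li–Yau inequality [12].

**Lemma C.1.** *For all $t,\nu>0$ there is $\varepsilon>0$ such that $u(y,\tau-t)\le(1+\nu)u(y,\tau)$ at every $\varepsilon$-accurate point with $\tau\ge1/\varepsilon$ and $u(y,\tau)\le\varepsilon$.*

*Proof.* Choose $t_0>t$ with $\sqrt{t_0/(t_0-t)}\le1+\nu/2$. Represent both values of $u$ from time $\tau-t_0$. It suffices to bound the ratio of the two kernels by $1+\nu$ at every source point $y'$.

Each kernel is a heat kernel times the expectation of $\exp\int\hat r$ along a Brownian bridge. The ratio of the heat kernels is at most

$$
(1+\nu/2)\exp\big(-t|y-y'|^2/(4t_0^2)\big),
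$$

and the ratio of the expectations is at most $e^{2t_0}$. This handles all $|y-y'|$ above a fixed bound.

Now use coordinates centered at $(y,\tau)$ and let $\varepsilon\to0$. By (H), $b\to0$ uniformly on compact subsets of $\mathbb R\times(-\infty,0)$. Accuracy and (M), applied in both directions to $s$ and $\bar s$, give the same convergence for $\hat r$. Since $|\hat r|\le1$, both expectations tend to $1$ uniformly for bounded $|y-y'|$. ∎

**Lemma C.2.** *There are $C,\varepsilon_2>0$ with the following property. Let $(y,\tau)$ be $\varepsilon$-accurate, with $\varepsilon\le\varepsilon_2$, $\tau\ge1/\varepsilon_2$ and $a:=u(y,\tau)\le\varepsilon_2$. Put $E=C(\varepsilon+e^{-\sigma\tau})$. Then at this point:*

1. *$\hat r\ge-Ca-E$;*
2. *if also $u(y,\tau-t)\ge(1-\varepsilon_2)a$ for $0\le t\le1/\varepsilon_2$, then $\hat r\ge(k(\tau)-\kappa/4)a-E$.*

*Proof.* Obtain $\varepsilon_1\le1$ from Lemma C.1 with $t=1$ and $1+\nu=e^{\sigma/2}$, and take $\varepsilon_2\le\varepsilon_1$. Step backward from $\tau$ in unit steps at fixed $y$. While $u\le\varepsilon_1$, each step multiplies $u$ by at most $e^{\sigma/2}$. If $u$ first exceeds $\varepsilon_1$ after $j$ steps, then $ae^{\sigma j/2}>\varepsilon_1$, and from there on we use $u\le1$. Filling in fractional times with (H), we get

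$$
u(y,\tau-t)\le Cae^{\sigma t/2}\qquad(0\le t\le\tau-1/\varepsilon_1). \tag{16}
$$

Every dose is at least $\mathcal G(0)-\varepsilon$. So (M), with $\tilde s=\bar s$ and $\tau'=1/\varepsilon_1$, proves part 1.

For part 2, use (M) with $\tilde s=s^a$ from Section 3.3:

$$
(s^a-s)_+\le E+C\int_0^{\tau-1/\varepsilon_1}e^{-\sigma t}\big(u(y,\tau-t)-a\big)_+dt
+C\sum_{nT<\tau}e^{-\sigma(\tau-nT)}\big(a-u(y,nT)\big)_+ .
$$

The sum is at most $Ca(\varepsilon_2+e^{-\sigma/\varepsilon_2})$. After division by $a$, the integrand is at most $Ce^{-\sigma t/2}$ by (16). By Lemma C.1 it tends to zero for each fixed $t$ as $\varepsilon_2\to0$, uniformly over the points considered. Dominated convergence gives $(s^a-s)_+\le E+\kappa a/8$ for small $\varepsilon_2$. Part 2 now follows from (6). ∎

### C.2 Proof of Theorem 2

We show that every $a_1>0$ ignites, to a level $\theta$ and with a speed $c_0$ that do not depend on $a_1$.

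**The profile.** Let $v=1-z^2/10$ and $\Omega(z)=v_+^3$. Where $v>0$,

$$
\Omega''+\tfrac12z\Omega'+\tfrac34\Omega=\tfrac{15}4v\big(v-\tfrac45\big)^2\ge0. \tag{17}
$$

Near $v=0$ we have $\Omega''=\frac{12}5v-3v^2$ and $\Omega'=O(v^2)$. Hence there is $K>0$ such that, where $v>0$,

$$
\Omega''-(1+|z|)|\Omega'|-2\Omega+K\Omega^2\ge0. \tag{18}
$$

Let $\theta$ be small, and put $L_0^2=2K/(\kappa\theta)$ and $c_0=1/L_0$. We require $L_0^2\ge4/\varepsilon_2$. Fix $t_1\ge4/\varepsilon_2$ such that $Ce^{-\sigma t}\le1/(32t)$ for $t\ge t_1$, with $C$ from Lemma C.2.

**The subsolution.** Suppose $b(y_0,\tau_0)\ge a_1$, and write $t=\tau-\tau_0$. For $t\ge t_1$ set

$$
U=A(t)\,\Omega\big((y-\xi(t))/L(t)\big).
$$

The continuous parameters $A,L,\xi$ change in four successive stages.

1. Take $\xi=y_0$, $L=\sqrt t$ and $A=A_0t^{-7/8}$ until $\kappa AL^2=2K$. Here $A_0$ is small.
2. Raise $A$ to $\theta$ at the rate $A'=A/L^2$.
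3. Lower $L$ to $L_0$ at the rate $L'=-1/L$. Call the end of this stage $t_*$.
4. Move $\xi$ at any constant speed in $[0,c_0]$.

Throughout, $A\le\theta$, $4/\varepsilon_2\le L^2\le t$ and $|(L^2)'|\le2$. After the first stage, $\kappa AL^2\ge2K$. Put $m=1/(8L^2)$. Using (17) in the first stage and (18) afterward, we find

$$
U_\tau-U_{yy}\le\tfrac\kappa2U^2-mU,\qquad |U_\tau|\le C\theta m. \tag{19}
$$

Choose a periodic $\chi\ge0$ with $\chi'=k-\kappa$, and let $\psi=U(1+\chi U)$. Then

$$
\psi_\tau-\psi_{yy}=(1+2\chi U)(U_\tau-U_{yy})+(k-\kappa)U^2-2\chi U_y^2,
$$

so that

$$
\frac{\psi_\tau-\psi_{yy}}\psi\le-m+\big(k-\tfrac\kappa2\big)U+CU^2. \tag{20}
$$

The constants in (19) and (20) do not depend on $\theta$ or $a_1$.

By (H), we can choose $A_0$, depending on $a_1$, so that $u>\psi$ for $t_1\le t\le t_1+1/\varepsilon_2$ and this interval lies in the first stage. The width $L$ is then bounded. If $(y_0,\tau)$ is sufficiently accurate, Lemma C.2 applies at all near contacts up to time $\tau$, with $E\le m/2$.

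**Near contacts.** Apply the contact principle to $u$ with tolerance $\theta$. At a near contact, $U\le u\le(1+C\theta)U$. Fix a large constant $C_3$, independent of $\theta$.

If $U\le m/C_3$, part 1 of Lemma C.2 gives $\hat r\ge-CU-m/2$. This exceeds the right side of (20) when $C_3$ is large.

If $U>m/C_3$, note that $L^2$ changes by a factor of at most two over the preceding time $1/\varepsilon_2$. Hence (19) gives

$$
u(y,\tau-t')\ge U(y,\tau-t')\ge(1-CC_3\theta/\varepsilon_2)\,U(y,\tau)\qquad(0\le t'\le1/\varepsilon_2).
$$

For small $\theta$, part 2 of Lemma C.2 applies and gives $\hat r\ge(k-\kappa/4)U-C\theta U-m/2$. This again exceeds the right side of (20).

Thus $u>\psi$. Evaluating at $y=\xi$ for every speed in $[0,c_0]$, and using $b\ge u$, proves (14).

**Conclusion.** Since $\Lambda(\mathcal G(0))=0$, there is $\theta_1<\theta$ with $\Lambda(\mathcal G(\theta_1))<c_0^2/16$. Lemma B.2 with $c_1=c_0/2$ proves Theorem 2, with $c=c_0/2$. ∎

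### C.3 Proof of Theorem 3

When $b_\circ$ is small, the growth rate is reduced only at very low biomass. This resembles a Fisher–KPP front with a cutoff [13]. The next lemma also accounts for the delayed response of the soil and for its depletion.

**Lemma C.3.** *Let $G<\infty$ and $c\ge0$ satisfy $c^2/4<\Lambda(G)$. There are $K,\bar\theta,\nu>0$, independent of $q$ and $\eta$, with the following property. Suppose that $\tau_0\ge1$, $b(y_0,\tau_0)\ge a$ and $0<Kb_*\le a\le\bar\theta$. Suppose that every storm up to time $\tau\ge\tau_0+1$ delivers a dose of at least $G$ wherever $y\ge y_0-K$ and $b\ge b_*$. Then*

$$
b(y_0+c'(\tau-\tau_0),\tau)\ge K^{-1}\min\{ae^{\nu(\tau-\tau_0)},\bar\theta\}\qquad(0\le c'\le c).
$$

*Proof.* Put $4\nu=\Lambda(G)-c^2/4$. Choose $t_1>0$ with $e^{-\sigma t_1}\le\nu$, and set $D=ct_1+1$. Choose an integer $j$ with $j(j-1)\ge4D^2$, and then $L\ge D$ with $j/L^2\le\nu$. With $z=y-y_0-c'(\tau-\tau_0)$, define

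$$
\psi=K_1^{-1}\min\{ae^{\nu(\tau-\tau_0)},\bar\theta\}\,\varphi_G(\tau)\,e^{-c'z/2}\cos^j(z/L)
$$

for $|z|<\pi L/2$, and $\psi=0$ elsewhere. By (H), a fixed $K_1\ge1$ ensures $b>\psi$ for $1\le\tau-\tau_0\le1+t_1$. Differentiation gives

$$
\frac{\psi_\tau-\psi_{yy}}\psi\le S_G-\mu-2\nu-\frac{j(j-1)}{L^2}\tan^2\frac zL. \tag{21}
$$

Consider a near contact with tolerance $1$. Within distance $D$ of an end of the support, $|\tan(z/L)|\ge L/(2D)$. There the right side of (21) is at most $-\mu$, which is at most $r$.

Any other point has stayed at distance at least $1$ from both ends during the preceding time $t_1$. During that time $b\ge\psi\ge a/K\ge b_*$ at this point, if $K$ is large. All doses in that time were therefore at least $G$. Also $b\le C\bar\theta$ during that time, by (H) and $b\le2\psi$ at the near contact. Now (M) with $\tilde s=S_G$ gives

$$
r\ge S_G-\mu-\nu-C\bar\theta .
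$$

For small $\bar\theta$ this exceeds the right side of (21). Hence $b>\psi$, and we evaluate at $z=0$. ∎

**Part 1.** Take $R_0=R$. As $b_\circ\to0$, $\mathcal G(b_\circ z)$ converges for each $z\ge0$ to

$$
\mathcal G_0(z)=\frac{z+f}{z+1}\,\frac{\mathcal D(s_R)}f\quad\text{in case (a)},\qquad 
\mathcal G_0(z)=\alpha f\int_0^\infty g((1+z)\bar h)\,dt\quad\text{in case (b)}.
$$

In both cases $\mathcal G_0$ is finite and increases strictly to $G_*$. In case (b) this uses $\bar h(t)>0$ for all large $t$.

Choose $z_1$ with $\Lambda(\mathcal G_0(z_1))>0$. Let $K',\bar\theta'$ be the constants of Lemma C.3 for the dose $\mathcal G_0(z_1)$ and speed zero. Put $z_0=K'(z_1+1)$ and $\theta_1=z_0b_\circ$. Since $\mathcal G_0(z_0)<G_*$, there is $c_1\in(0,c_*)$ such that $\Lambda(\mathcal G(\theta_1))<c_1^2/4$ for all small $b_\circ$.

Next choose $c_2$ with $\max\{c,c_1\}<c_2<c_*$, and $z_2$ with $\Lambda(\mathcal G_0(z_2))>c_2^2/4$. Let $K'',\bar\theta''$ be the constants of Lemma C.3 for this dose and speed.

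For small $b_\circ$ and sufficient accuracy, $b\ge(z_i+1)b_\circ$ guarantees a dose of at least $\mathcal G_0(z_i)$, for $i=1,2$. A first application of Lemma C.3 shows that a point at level $\theta_1$ reaches the level

$$
a_2=\min\{\bar\theta'/K',\bar\theta''\}
$$

after a time independent of $d$. The number $a_2$ does not depend on $b_\circ$, so $a_2\ge K''(z_2+1)b_\circ$ for small $b_\circ$. A second application shows that $\theta_1$ ignites to level $\theta=a_2/K''$ with speed $c_2$. For small $b_\circ$ we also have $\theta_1<\min\{\theta,a/20\}$. Lemma B.2 proves part 1.

**Parts 2 and 3.** In the stated cases $\mathcal G(1)<G_*$. Apply Lemma B.1 with $\theta_1=1$, for which $Y(\tau)=c_1\tau$.

For part 2, take $c_1=c'$ and $\lambda=c'/2$. Then $b\le e^Te^{-\lambda(y-c'\tau)}$. Together with (B2), this gives $X(\tau)\le\sqrt d\,(c'\tau+C)$.

For part 3, we have $\Lambda(\mathcal G(1))<\Lambda(G_*)\le0$. So we may take $c_1=0$ and $\lambda>0$ small, and (11) is the required bound. ∎
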